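\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Trace}{\mathrm{Trace}}
\newcommand{\id}{\mathrm{id}}
\begin{document}

\title{Multiplicative states and the modular spectrum of ergodic actions of compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pinzari bounded the modular matrices of an ergodic action of a compact quantum group by the growth rate $D_u$ of the quantum dimensions occurring in the tensor powers of a representation $u$. We replace $D_u$ by a smaller constant, defined through multiplicative states on the intertwiner algebras of these powers, and we bound the power sums of the eigenvalues. Conversely, we attach to every pure multiplicative state an ergodic action which reaches its growth rate. This gives the best constant for all irreducible representations of $A_u(F)$. The improvement is strict: there is a coamenable compact quantum group of Kac type with an irreducible representation of dimension $2N$ and $D_u=N$, all of whose ergodic actions are tracial. We also show that the best constant is not determined by the fusion rules and the dimensions.
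\end{abstract}

\section{Introduction}

The theorem of H\o egh-Krohn, Landstad and St\o rmer says that, for an ergodic action of a compact group on a unital $C^*$--algebra, multiplicities do not exceed dimensions and the invariant state is tracial \cite{HLS}. For compact quantum groups the first statement survives, with quantum dimensions in place of the ordinary ones \cite{Boca, BDV}. The second fails even in Kac type, since $A_u(n)$ acts ergodically on a factor of type III${}_{1/n}$ \cite{WangErg}.

The failure is measured by positive matrices $J_u^*J_u$ acting on the multiplicity spaces of the action. Together with the modular data of the quantum group, they determine the modular operator of the invariant state. Pinzari proved that
$$D_u^{-1}\leq J_u^*J_u\leq D_u,$$
where $D_u$ is the exponential growth rate of the largest quantum dimension of an irreducible summand of $u^{\otimes n}$. She also showed that both values are eigenvalues if the spectral functor is relaxed tensor and the multiplicities grow subexponentially \cite[Theorem 4.8]{P}. To our knowledge this is the best general estimate available. It implies that a quantum group of Kac type with a non-tracial ergodic action has an irreducible representation with $D_u>1$.

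Let $C_u$ be the supremum of $\|J_u^*J_u\|$ over all ergodic actions. Three questions arise. Is $C_u=D_u$? Does $D_u>1$ for an irreducible $u$ force the existence of a non-tracial action? Can $C_u$ be read off from the fusion rules and the dimensions in some other way? We prove a stronger estimate and answer all three questions in the negative.

An eigenvector of $J_u^*J_u$ defines states on the intertwiner algebras of the powers $u^{\otimes n}$ which factorize over tensor products. To any such multiplicative state $\phi$ we assign a growth rate $\kappa(\phi)$. It involves the \emph{smallest} dimension seen by $\phi$, divided by the rank of $\phi$ in the corresponding block. Our main result, Theorem 4.1, gives
$$\sup_{\phi\ \mathrm{pure}}\kappa(\phi)\ \leq\ C_u\ \leq\ \Sigma_u:=\sup_\phi\kappa(\phi)\ \leq\ D_u$$
for every representation of every compact quantum group. It also bounds $\Trace\,(J_u^*J_u)^{t}$ for $|t|\geq1$. Under Pinzari's additional hypotheses these bounds are equalities, and they determine all the eigenvalues with their multiplicities.

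The lower bound for $C_u$ comes from a construction of ergodic actions out of subproduct systems in the sense of \cite{SS}. For $A_o(F)$, actions of this kind appear in the work of Vaes and Vergnioux \cite{VV} and of Habbestad and Neshveyev \cite{HN}. Bhattacharjee, Giselsson and Neshveyev obtain ergodic actions on Cuntz--Pimsner algebras of equivariant subproduct systems under a normal ordering hypothesis \cite[Prop. 1.2]{BGN}. Our construction needs no such hypothesis.

The new bound can be much smaller than the old one. In Theorem 5.1 we find a quantum group of Kac type with $\Sigma_v=1$ for all $v$, although $D_u=\frac12\dim(u)$ for an irreducible $u$ of arbitrarily large dimension. In Theorem 5.2 we find two quantum groups with the same fusion rules and dimensions, such that $C_u=D_u=p$ for one and $C_u=1$ for the other. We do not obtain a closed formula for $C_u$ valid for all quantum groups, and we leave open whether $C_u=\Sigma_u$ always holds.

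Sect. 2 fixes the notation, and Sect. 3 contains the construction of ergodic actions. The main theorem and its first consequences are in Sect. 4, and the counterexamples are in Sect. 5.

\section{Preliminaries}

\noindent{\it Traces and partial traces.} Let $G$ be a compact quantum group with Hopf $C^*$--algebra ${\cal Q}$ and Haar state $h$. Representations are unitary and finite dimensional, and $(u,v)$ denotes the space of intertwiners from $u$ to $v$. Let $R_u=\sum_i j_u\psi_i\otimes\psi_i\in(\iota,\overline u\otimes u)$ be a standard solution of the conjugate equations, where $(\psi_i)$ is an orthonormal basis of $H_u$. Put
$$\rho_u=j_u^*j_u,\qquad \Tr_u(y)=\Trace(\rho_uy)=R_u^*(1\otimes y)R_u,\quad y\in B(H_u).$$
We use the following standard facts, see \cite{LR} and \cite[Sect. 2]{P}. One has $\rho_{u\otimes v}=\rho_u\otimes\rho_v$, and $A\rho_u=\rho_vA$ for $A\in(u,v)$. If $e\in(u,u)$ is a projection, $\Tr_u(e)$ is the quantum dimension $d(e)$ of its range. Since $R_u$ is invariant,
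$$(\Tr_u\otimes\id)(u^*(y\otimes1)u)=\Tr_u(y)1,\eqno(2.1)$$
and the partial trace over the first factor maps $(u\otimes v,u\otimes w)$ into $(v,w)$.
\medskip

\noindent{\it The modular matrices of an ergodic action.} Let $\alpha:{\cal C}\to{\cal C}\otimes{\cal Q}$ be an ergodic action on a unital $C^*$--algebra. Its spectral functor \cite{PR} is given by
$$L_u=\{T\in H_u\otimes{\cal C}:\ (\id\otimes\alpha)(T)=u_{13}^*T_{12}\}.$$
We regard the elements of $L_u$ as columns over ${\cal C}$. Then $L_u$ is a Hilbert space for $\langle T',T\rangle=T'^*T$, and its dimension $\mathrm{mult}(u)$ is finite. Intertwiners act by left multiplication. The product $S\cdot T=(1\otimes T)S$ is associative and natural, and it defines isometries $L_u\otimes L_v\to L_{u\otimes v}$. The functor is \emph{relaxed tensor} if all these isometries are unitary.

The antilinear map $J_u:L_u\to L_{\overline u}$ of \cite{P} is
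$$J_u\Big(\sum_i\psi_i\otimes c_i\Big)=\sum_ij_u\psi_i\otimes c_i^*.$$
Hence $M_u:=J_u^*J_u$ is characterized by
$$\langle T',M_uT\rangle=\Tr_u(TT'^*),\eqno(2.2)$$
where $\Tr_u$ is applied to the $B(H_u)$ leg. By \cite[Theorem 3.1]{P}, the invariant state is a trace if and only if $\rho_u=1$ and $M_u=1$ for all irreducible $u$ with $L_u\neq0$. The next lemma is known \cite{BDV, PR, P}. We include its short proof in the present notation.
\medskip

\noindent{\bf 2.1. Lemma.} {\it
\begin{description}
\item{\rm a)} $AM_u=M_vA$ for $A\in(u,v)$.
\item{\rm b)} $M_{u\otimes v}(S\cdot T)=M_uS\cdot M_vT$.
\item{\rm c)} $\Trace\,M_u\leq d(u)$, with equality if the functor is relaxed tensor.
\item{\rm d)} $M_{\overline u}$ and $M_u^{-1}$ have the same eigenvalues, with multiplicities.
\end{description}}

\noindent{\it Proof} a) follows from $(2.2)$ and $A\rho_u=\rho_vA$.

b) Let $Y\in L_{u\otimes v}$. By $(2.1)$, $\Tr_u(SY^*)=Z^*$ for some $Z\in L_v$. Also $Y'=(1\otimes M_vT)^*Y$ lies in $L_u$. Therefore
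$$\langle Y,M_{u\otimes v}(S\cdot T)\rangle=\Tr_v(TZ^*)=Z^*M_vT=\Tr_u(SY'^*)=\langle Y,M_uS\cdot M_vT\rangle.$$

c) If $(T_k)$ is an orthonormal basis of $L_u$, then $\sum_kT_kT_k^*$ is a projection, and $\Tr_u$ takes it to $\Trace\,M_u$. This gives the inequality. Moreover, $\sum_kJ_uT_k\cdot T_k$ is the orthogonal projection of $R_u\otimes1$ onto $L_{\overline u}\cdot L_u$. In the relaxed tensor case we get $\Trace\,M_u=\|R_u\|^2=d(u)$.

d) One may take $J_{\overline u}=J_u^{-1}$.
\medskip

By a), for any representation $w$ there are identifications
$$L_w=\bigoplus_v\,(v,w)\otimes L_v,\qquad M_w=\bigoplus_v1\otimes M_v,\eqno(2.3)$$
where $v$ runs over the irreducible classes and $(w,w)=\bigoplus_vB((v,w))$ acts on the first factors.

We set $C_u=\sup\|M_u\|$, the supremum being over all ergodic actions of $G$. The best constants in Pinzari's inequality are thus $C_{\overline u}^{-1}$ and $C_u$. For the translation action, $\dim L_u=\dim(u)$ and $\Trace\,M_u=d(u)$. So $\|M_u\|\geq1$ for this action, and $C_u\geq1$.

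\section{Ergodic actions from subproduct systems}

A \emph{subproduct system} of $u$ is a sequence of nonzero projections $e_n\in(u^{\otimes n},u^{\otimes n})$ with
$$e_{n+1}\leq e_n\otimes1,\qquad e_{n+1}\leq1\otimes e_n.$$
Then $e_{n+k}\leq e_n\otimes e_k$, so $\lim_nd(e_n)^{1/n}$ exists.
\medskip

\noindent{\bf 3.1. Theorem.} {\it Let $(e_n)$ be a subproduct system of $u$ such that $e_n$ is a minimal projection of $(u^{\otimes n},u^{\otimes n})$ for infinitely many $n$. Suppose that $\lambda=\lim_nd(e_n)^{1/n}>1$. Then there are an ergodic action of $G$ and a unit vector $T\in L_u$ with $\langle T,M_uT\rangle=\lambda$.}
\medskip

\noindent{\it Proof} Note that $\dim(u)\geq2$. Choose the basis of $H_u$ so that $\rho_u\psi_i=\rho_i\psi_i$. Let ${\cal O}$ be the Cuntz algebra with generators $s_1,\dots,s_{\dim(u)}$, endowed with the action $\beta(s_i)=\sum_js_j\otimes u_{ji}$ of \cite{KNW}. As usual, an operator $A:H_u^{\otimes n}\to H_u^{\otimes m}$ is identified with $\sum A_{IJ}s_Is_J^*\in{\cal O}$. Then $A=A\otimes1$ and $1\otimes A=\sum_is_iAs_i^*$. The $\beta$--fixed $^*$--polynomials in the $s_i$ are the finite sums of intertwiners between tensor powers of $u$. The map
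$$\tau(y)=\sum_i\rho_is_i^*ys_i$$
restricts to the partial trace over the first factor.

The $e_n$ form a decreasing sequence of nonzero fixed projections of ${\cal O}$. By compactness some state takes the value $1$ on all of them. Composing it with $(\id\otimes h)\beta$, we get an invariant state $\Omega$ with the same property. Represent ${\cal O}$ on the GNS space ${\cal H}$ of $\Omega$, and let $e\neq0$ be the strong limit of the $e_n$. The formula for $\tau$ defines a positive, strongly continuous map on $B({\cal H})$.

Let ${\cal N}$ be the set of those $N$ for which $e_N$ is minimal. For $A\in(u^{\otimes n},u^{\otimes n})$ and $N\in{\cal N}$ with $N\geq n$, the operator $e_NAe_N$ is a multiple of $e_N$. Hence
$$eAe\in{\mathbb C}e.\eqno(3.1)$$

We first show that
$$\tau(e)=\lambda e.\eqno(3.2)$$
Since $\tau(e_{n+1})\leq\tau(1\otimes e_n)=d(u)e_n$, the intertwiner $\tau(e_{n+1})$ is supported by $e_n$. Thus $\tau(e_{N+1})=c_Ne_N$ for $N\in{\cal N}$, with $c_N$ a scalar. For $n\geq N$ we have $\tau(e_{n+1})\leq c_Ne_N$, and compression by $e_n$ gives $\tau(e_{n+1})\leq c_Ne_n$. So the $c_N$ decrease along ${\cal N}$ to a number $c$, and $\tau(e)=ce$. Taking traces gives $d(e_{n+1})\leq c_Nd(e_n)$ for $n\geq N$, whence $\lambda\leq c$. On the other hand, $c^ne=\tau^n(e)\leq\tau^n(e_n)=d(e_n)1$, whence $c\leq\lambda$.

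Next let $A\in(u^{\otimes n},u^{\otimes(n+k)})$ with $k>0$. We claim that $z=eAe$ vanishes. It is the strong$^*$ limit of the intertwiners
$$z_N=e_{N+k}Ae_N\in(u^{\otimes N},u^{\otimes(N+k)}),\qquad N\geq n.$$
By $(3.1)$, $z^*z=\lim ez_N^*z_Ne$ and $zz^*=\lim ez_Nz_N^*e$ are multiples of $e$. So both equal $\|z\|^2e$. Since $e_{N+k}\leq1\otimes e_N$, the intertwiners $z_N^*z_N$ and $\tau^k(z_Nz_N^*)$ are both supported by $e_N$. They also have the same trace. They are therefore equal when $N\in{\cal N}$. In the limit, $(3.2)$ gives $\|z\|^2=\lambda^k\|z\|^2$, so $z=0$. Taking adjoints covers $k<0$. We conclude that
$$eye\in{\mathbb C}e\quad\text{for every fixed $^*$--polynomial $y$ in the $s_i$.}\eqno(3.3)$$

Now put $x_i=es_ie$, and let ${\cal C}$ be the $C^*$--algebra generated by the $x_i$ and the unit $e$. Represent ${\cal Q}$ faithfully on a Hilbert space ${\cal K}$, and let $\xi$ be the cyclic vector of $\Omega$. As $\Omega$ is invariant, $U(y\xi\otimes\eta)=\beta(y)(\xi\otimes\eta)$ defines an isometry of ${\cal H}\otimes{\cal K}$. It is onto because $\beta({\cal O})(1\otimes{\cal Q})$ is total in ${\cal O}\otimes{\cal Q}$. It satisfies $U(y\otimes1)U^*=\beta(y)$, and so it commutes with $e\otimes1$. Hence $\alpha(y)=U(y\otimes1)U^*$ is a $^*$--homomorphism on ${\cal C}$ with
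$$\alpha(x_i)=\sum_jx_j\otimes u_{ji}.$$
It is thus an action of $G$ on ${\cal C}$.

To prove ergodicity, let $f$ be a $^*$--monomial in $\dim(u)$ variables. The tuples $x=(x_i)$ and $x^{(n)}=(e_ns_ie_n)$ obey the same transformation rule. So there is one $^*$--polynomial $g$ such that
$$(\id\otimes h)\alpha(f(x))=g(x),\qquad(\id\otimes h)\beta(f(x^{(n)}))=g(x^{(n)})\quad\text{for all }n.$$
Each $g(x^{(n)})$ is fixed, and $x^{(n)}\to x$ in the strong$^*$ topology. By $(3.3)$, $g(x)=\lim eg(x^{(n)})e\in{\mathbb C}e$. Hence ${\cal C}^\alpha={\mathbb C}e$.

Finally, $T=\sum_i\psi_i\otimes x_i^*$ belongs to $L_u$. From $e_{n+1}\leq1\otimes e_n$ we get $e\leq\sum_is_ies_i^*$, and so $T^*T=\sum_ix_ix_i^*=e$. By $(2.2)$ and $(3.2)$,
$$\langle T,M_uT\rangle=\sum_i\rho_ix_i^*x_i=e\tau(e)e=\lambda e.$$

\section{A refinement of the quantum finiteness theorem}

\noindent{\it Dimensional growth rates.} Let $N_n(v)$ be the multiplicity of an irreducible $v$ in $u^{\otimes n}$. As in \cite{P}, let $D_{u,n}$ and $\mathrm{Mult}_{u,n}$ be the maxima of $d(v)$ and of $\mathrm{mult}(v)$ over those $v$ with $N_n(v)\neq0$. Put
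$$D_u=\lim_nD_{u,n}^{1/n},\qquad\mathrm{Mult}_u=\liminf_n\mathrm{Mult}_{u,n}^{1/n}.$$
For $t\geq1$ we also set
$$Z_{u,n}(t)=\sum_vN_n(v)d(v)^t,\qquad Z_u(t)=\lim_nZ_{u,n}(t)^{1/n}.$$
The limit exists because $Z_{u,n}(t)$ is submultiplicative in $n$. Clearly $Z_{\overline u}=Z_u$ and
$$D_u^t\leq Z_u(t)\leq d(u)D_u^{t-1}.\eqno(4.1)$$

\noindent{\it Multiplicative states.} A \emph{multiplicative state} $\phi$ of $u$ is a sequence of states $\phi_n$ on $(u^{\otimes n},u^{\otimes n})$, $n\geq1$, such that
$$\phi_{n+k}(A\otimes B)=\phi_n(A)\phi_k(B).$$
The normalized traces give an example. We call $\phi$ \emph{pure} if $\phi_n$ is pure for infinitely many $n$. Let $r_n(v)$ be the rank of the density matrix of $\phi_n$ in the block $B((v,u^{\otimes n}))$. We define
$$\kappa(\phi)=\inf_n\ \min_{v:\ r_n(v)\neq0}\left(\frac{d(v)}{r_n(v)}\right)^{1/n},\qquad\Sigma_u=\sup_\phi\kappa(\phi).$$
Evidently $\Sigma_u\leq D_u$. Conjugation of intertwiners gives antilinear $^*$--isomorphisms which reverse tensor products and exchange the blocks of $v$ and $\overline v$. It follows that $\Sigma_{\overline u}=\Sigma_u$.

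We can now state the main theorem.
\medskip

\noindent{\bf 4.1. Theorem.} {\it Let $u$ be a representation of a compact quantum group $G$.
\begin{description}
\item{\rm a)} Every ergodic action of $G$ satisfies
$$\Sigma_u^{-1}\leq J_u^*J_u\leq\Sigma_u.$$
\item{\rm b)} For every pure multiplicative state $\phi$ of $u$ there is an ergodic action of $G$ with $\|J_u^*J_u\|\geq\kappa(\phi)$.
\item{\rm c)} Every ergodic action of $G$ satisfies
$$\Trace\,(J_u^*J_u)^{\pm t}\leq Z_u(t),\qquad t\geq1.$$
If the spectral functor is relaxed tensor and $\mathrm{Mult}_u=1$, equality holds for both signs and all $t\geq1$.
\end{description}}

\noindent{\it Proof} By Lemma 2.1 d), the lower bound in a) and the negative powers in c) follow from the other statements applied to $\overline u$.

a) Let $T\in L_u$ be a unit vector with $M_uT=\lambda T$. The product $T_n=T\cdot T\cdots T$ of $n$ factors is a unit vector of $L_{u^{\otimes n}}$. Set $\phi_n(A)=\langle T_n,AT_n\rangle$. Since $(A\otimes B)T_{n+k}=AT_n\cdot BT_k$ and the product is isometric, $\phi$ is a multiplicative state.

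By Lemma 2.1 b), $T_n$ is an eigenvector of $M_{u^{\otimes n}}$ with eigenvalue $\lambda^n$. Its $v$--component in $(2.3)$ therefore lies in $(v,u^{\otimes n})\otimes E_v$, where $E_v=\ker(M_v-\lambda^n)$. The density matrix of $\phi_n$ in the block of $v$ is the reduced density matrix of this component. Hence $r_n(v)\leq\dim E_v$, and Lemma 2.1 c) gives
$$\lambda^nr_n(v)\leq\lambda^n\dim E_v\leq\Trace\,M_v\leq d(v).$$
As this holds for all $n$ and $v$, we obtain $\lambda\leq\kappa(\phi)\leq\Sigma_u$.

b) If $\kappa(\phi)\leq1$, take the translation action. Otherwise let $e_n$ be the support of $\phi_n$. Since $\phi_{n+1}(e_n\otimes1)=\phi_{n+1}(1\otimes e_n)=1$, the $e_n$ form a subproduct system. Whenever $\phi_n$ is pure, $e_n$ is minimal and $\kappa(\phi)\leq d(e_n)^{1/n}$. So $\lim_nd(e_n)^{1/n}\geq\kappa(\phi)>1$, and Theorem 3.1 applies.

c) By Lemma 2.1 b), $M_u^{\otimes n}$ is the restriction of $M_{u^{\otimes n}}$ to an invariant subspace. Hence, by $(2.3)$ and Lemma 2.1 c),
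$$(\Trace\,M_u^t)^n\leq\sum_vN_n(v)\,\Trace\,M_v^t\leq\sum_vN_n(v)(\Trace\,M_v)^t\leq Z_{u,n}(t).$$
In the relaxed tensor case the first inequality is an equality, and $\Trace\,M_v=d(v)$. H\"older's inequality then gives $\Trace\,M_v^t\geq\mathrm{mult}(v)^{1-t}d(v)^t$. Thus
$$(\Trace\,M_u^t)^n\geq\mathrm{Mult}_{u,n}^{1-t}\,Z_{u,n}(t).$$
Taking $n$--th roots completes the proof.
\medskip

\noindent{\it Remark} For $t=1$, part c) yields the multiplicity bound of \cite{BDV}. In view of $(4.1)$, letting $t\to\infty$ recovers both parts of \cite[Theorem 4.8]{P}. In the equality case, the function $Z_u$ determines the whole spectrum of $J_u^*J_u$ with multiplicities, and this spectrum is invariant under inversion. For the translation action this symmetry is a theorem of Krajczok \cite{K}, whose proof uses the same comparison of power sums.
\medskip

Parts a) and b), together with the criterion recalled in Sect. 2, give the following.
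\medskip

\noindent{\bf 4.2. Corollary.} {\it If $G$ is of Kac type and $\Sigma_v=1$ for all irreducible $v$, then every ergodic action of $G$ has a tracial invariant state. If $G$ has a pure multiplicative state with $\kappa(\phi)>1$, then some ergodic action has a non-tracial invariant state.}
\medskip

The next criterion for sharpness involves only the fusion rules and the dimensions.
\medskip

\noindent{\bf 4.3. Corollary.} {\it Suppose that for each $n$ an irreducible $v_n$ occurs exactly once in $u^{\otimes n}$, and that $v_{n+1}$ is contained in both $v_n\otimes u$ and $u\otimes v_n$. Then $C_u\geq\lim_nd(v_n)^{1/n}$. If moreover $d(v_n)=D_{u,n}$ for all $n$, then
$$C_u=C_{\overline u}=\Sigma_u=D_u.$$}

\noindent{\it Proof} The projections onto the $v_n$ form a subproduct system of minimal projections. Apply Theorem 3.1 to it and to its conjugate, and then use Theorem 4.1 a).
\medskip

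\noindent{\bf 4.4. Example.} For every irreducible representation $u$ of $A_u(F)$ one has $C_u=D_u$. Indeed, by \cite{Banica} the irreducibles $u_w$ are labelled by the words in two letters. The summands of $u_w^{\otimes n}$ are $u_{w^n}$, with multiplicity one, and representations labelled by words obtained from $w^n$ by repeatedly deleting two adjacent different letters. Write the quantum dimension of the fundamental representation as $q+q^{-1}$. The fusion rules give $d(u_w)=\prod_i[k_i+1]_q$, where the $k_i$ are the lengths of the maximal alternating blocks of $w$.

A deletion either shortens one block by two, or removes a block of length two and joins its neighbours. Since $[a+b+1]_q\leq[a+1]_q[b+1]_q$, it never increases the dimension. So Corollary 4.3 applies with $v_n=u_{w^n}$.
\medskip

\noindent{\bf 4.5. Example.} Let $v$ and $w$ be non-trivial irreducibles of $G_1$ and $G_2$ respectively. In the free product $G_1*G_2$ all tensor powers of $v\otimes w$ are irreducible \cite{WangFree}, so $C_{v\otimes w}=d(v)d(w)$. Consequently, a free product of two non-trivial compact quantum groups has only tracial ergodic actions if and only if both factors are duals of discrete groups.

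\section{The limits of dimensional invariants}

\noindent{\it Crossed products.} Let a discrete amenable group $\Gamma$ act by automorphisms on a compact group $K$. Then $C(K)\rtimes\Gamma$, with the elements of $\Gamma$ group-like, defines a coamenable compact quantum group of Kac type \cite{WangCross}. Its irreducibles are the representations $\pi\gamma:=\pi(1\otimes\gamma)$, with $\pi\in\widehat K$ and $\gamma\in\Gamma$, and they are pairwise inequivalent. Tensor products are given by
$$\pi\gamma\otimes\pi'\gamma'=(\pi\otimes{}^\gamma\pi')\gamma\gamma',\qquad{}^\gamma\pi'=(1\otimes\gamma)\pi'(1\otimes\gamma^{-1}).$$

Our first example shows that Theorem 4.1 a) is a strict improvement, and that the converse of \cite[Cor. 4.11]{P} is false. It was suggested by the wreath product constructions of uniscalar totally disconnected groups in \cite{KW}. The argument with words in the proof adapts Bertrand's construction of synchronizing words \cite{Bertrand}.
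\medskip

\noindent{\bf 5.1. Theorem.} {\it For every $N\geq2$ there are a coamenable compact quantum group $G$ of Kac type and an irreducible representation $u$ with
$$\dim(u)=2N,\qquad D_u=N,$$
such that $\Sigma_v=1$ for every representation $v$ of $G$. In particular, every ergodic action of $G$ has a tracial invariant state.}
\medskip

\noindent{\it Proof} Let $\Gamma_0$ be an infinite amenable torsion group with two generators $g_0,g_1$. The Gupta--Sidki $3$--group will do \cite{GS, BKN}. Let $\Gamma\subset\Gamma_0\times\Gamma_0$ be generated by $b_0=(g_0,g_1)$ and $b_1=(g_1,g_0)$. It is again infinite, amenable and torsion. The flip of the coordinates is an involutive automorphism $\theta$ of $\Gamma$ exchanging $b_0$ and $b_1$, and $b_0\neq b_1$.

Let $F$ be a finite group with an irreducible representation $\pi$ of dimension $N$, and put $K=F^\Gamma$. Denote by $\pi_\gamma$ the composition of $\pi$ with the $\gamma$--th coordinate. Let $\Gamma$ act on $K$ by translations, so that ${}^\gamma\pi_{\gamma'}=\pi_{\gamma\gamma'}$, and let $G_0$ be the crossed product. Acting also on the coordinates of $K$, $\theta$ defines an automorphism of $G_0$.

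Let $G=G_0\rtimes{\mathbb Z}_2$ be the semidirect product, see \cite{HWang}. Its algebra is $(C(K)\rtimes\Gamma)\otimes C({\mathbb Z}_2)$, with coproduct
$$\Delta(a\otimes\delta_s)=\sum_r(a_{(1)}\otimes\delta_r)\otimes(\theta^r(a_{(2)})\otimes\delta_{s-r}).$$
The Haar state is a faithful trace and the counit is bounded, so $G$ is coamenable and of Kac type. A representation of $G$ is a pair consisting of a representation $v$ of $G_0$ and a selfadjoint unitary $U$ with $(\id\otimes\theta)(v)=UvU$. Tensor products are taken componentwise, and intertwiners are those of $G_0$ which also intertwine the unitaries. If $Y$ is an irreducible $G_0$--subspace, then $Y+UY$ is $G$--invariant. So an irreducible of $G$ restricts to at most two irreducibles of $G_0$, of equal dimension.

Let $u$ be $\pi_1b_0\oplus\pi_1b_1$ with $U$ the flip. The two summands are inequivalent, so $u$ is irreducible. The restriction of $u^{\otimes n}$ to $G_0$ is the direct sum, over $i_1,\dots,i_n\in\{0,1\}$, of the representations
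$$(\pi_{\gamma_0}\otimes\dots\otimes\pi_{\gamma_{n-1}})\gamma_n,\qquad\gamma_k=b_{i_1}\cdots b_{i_k}.$$
Being a torsion group, $\Gamma$ is generated by $b_0,b_1$ as a semigroup. Being infinite, it has shortest positive words of every length. For such a word the $\gamma_k$ are distinct, and the above summand is irreducible. Hence $N^n\leq D_{u,n}\leq2N^n$, and $D_u=N$.

Now let $(v,U)$ be any representation of $G$, and let $\phi$ be a multiplicative state of it. Write $v=\bigoplus_{\gamma\in\Lambda}\eta_\gamma\gamma$, where the $\eta_\gamma$ are representations of $K$ and $\Lambda\subset\Gamma$ is finite and $\theta$--invariant. Let $P_\gamma$ be the projections onto the summands, so that $UP_\gamma U=P_{\theta(\gamma)}$. For a nonempty word $w=(\gamma_1,\dots,\gamma_n)$ in the alphabet $\Lambda$, put
$$P_w=P_{\gamma_1}\otimes\dots\otimes P_{\gamma_n},\qquad Q_w=P_w\vee P_{\theta(w)}.$$
The $Q_w$ are intertwiners of $G$, and
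$$Q_{ww'}\leq Q_w\otimes Q_{w'}\leq Q_{ww'}+Q_{w\theta(w')}.$$
Let ${\cal L}$ be the set of words with $\phi(Q_w)>0$. It is nonempty and $\theta$--invariant. Since $\phi$ is multiplicative, ${\cal L}$ is closed under taking subwords, and
$$w,w'\in{\cal L}\quad\Longrightarrow\quad ww'\in{\cal L}\ \text{ or }\ w\theta(w')\in{\cal L}.\eqno(5.1)$$

We claim that ${\cal L}$ contains all the powers of some word $z$. This is clear if ${\cal L}$ is closed under concatenation. If it is not, there are $w,w'\in{\cal L}$ with $w\theta(w')\notin{\cal L}$. Suppose that $x\in{\cal L}$ ends with $w$ and that $x'\in{\cal L}$ begins with $w'$. Then $x\theta(x')\notin{\cal L}$, so $xx'\in{\cal L}$ by $(5.1)$. It therefore suffices to find $z\in{\cal L}$ beginning with $w'$ and ending with $w$.

If $w'w\in{\cal L}$, take $z=w'w$. Otherwise $y=w'\theta(w)\in{\cal L}$. As $\theta(y)$ ends with $w$ and $y$ begins with $w'$, we get $\theta(y)y\in{\cal L}$. Applying $\theta$, we see that $z=y\theta(y)\in{\cal L}$ has the required form. This proves the claim.

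Since $\Gamma$ is a torsion group, we may replace $z$ by a power and assume that the product of its letters is $1$. The range of $P_z$ then carries a representation $\eta$ of $K$, and the range of $P_{z^n}$ carries $\eta^{\otimes n}$. As $\eta$ factors through a finite group, the irreducible summands of all its powers have dimension at most some constant $c$. Hence every irreducible $G$--subrepresentation of the range of $Q_{z^n}$ has dimension at most $2c$.

Since $\phi(Q_{z^n})>0$, the state $\phi_{n|z|}$ has nonzero rank in the block of one of these irreducibles. Thus $\kappa(\phi)\leq(2c)^{1/(n|z|)}$ for all $n$, and $\Sigma_v\leq1$. The reverse inequality holds because $\Sigma_v\geq C_v\geq1$. The last assertion follows from Corollary 4.2.
\medskip

Our second example shows that no invariant of the fusion rules and the dimensions can equal the best constant in general. The obstruction is of the kind which governs fibre functors on Tambara--Yamagami categories \cite{Tambara}.
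\medskip

\noindent{\bf 5.2. Theorem.} {\it Let $p$ be an odd prime. There are coamenable compact quantum groups $G_+$ and $G_-$ of Kac type, a dimension preserving isomorphism of their fusion semirings, and corresponding irreducibles $u_\pm$ of dimension $p^2$, such that
$$D_{u_+}=D_{u_-}=p,\qquad C_{u_+}=p,\qquad C_{u_-}=1.$$}

\noindent{\it Proof} Put $V={\mathbb F}_p^2$ and $\zeta=e^{2\pi i/p}$. Let $\chi$ be a nondegenerate symmetric bilinear form on $V$. Let $K_\chi$ be the set $V^{\mathbb Z}\times{\mathbb F}_p^{\mathbb Z}$ with the product
$$(x,c)(x',c')=(x+x',\,c+c'+b(x,x')),$$
$$b(x,x')_i=\tfrac12\big(\chi(x_i,x'_{i+1})-\chi(x'_i,x_{i+1})\big).$$
This is a compact group on which ${\mathbb Z}=\langle\gamma\rangle$ acts by the shift. Let $G_\chi$ be the crossed product. We take $\chi$ with an isotropic line for $G_+$, and $\chi$ anisotropic for $G_-$.
\smallskip

{\it The fusion rules.} In an irreducible representation of $K_\chi$, the central element $(0,c)$ acts as $\zeta^{\sum m_ic_i}$ for a finitely supported sequence $m$. Since $\chi$ is symmetric and nondegenerate, the radical of the alternating form $\sum_im_ib_i$ is
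$$K_m=\{x\in V^{\mathbb Z}:\ m_ix_{i+1}=m_{i-1}x_{i-1}\text{ for all }i\}.$$
By the Stone--von Neumann theorem for finite abelian groups, the irreducible characters of $K_\chi$ are the functions
$$(x,c)\mapsto[V^{\mathbb Z}:K_m]^{1/2}\,\zeta^{\sum m_ic_i}\,\xi(x)\,1_{K_m}(x),\qquad\xi\in\widehat{K_m}.$$
Neither these functions nor the shift depend on $\chi$. Hence all the $G_\chi$ have the same fusion rules and dimensions.

On $\ell^2(V)$, let $X(a)$ be multiplication by $\zeta^{\chi(a,\cdot)}$ and let $Z(a)$ be translation by $a$. Then $X(a)Z(a')=\zeta^{\chi(a,a')}Z(a')X(a)$. The formula
$$\pi_i(x,c)=\zeta^{c_i-\chi(x_i,x_{i+1})/2}X(x_i)Z(x_{i+1})$$
defines irreducible representations of $K_\chi$, and we orient the shift so that ${}^\gamma\pi_i=\pi_{i+1}$. Put $u=\pi_0\gamma$. Then $u^{\otimes n}=(\pi_0\otimes\dots\otimes\pi_{n-1})\gamma^n$, and its central character is given by the indicator function $m$ of $\{0,\dots,n-1\}$.

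For this $m$, the equations of $K_m$ are $x_1=0$, $x_{n-1}=0$, and $x_{i+1}=x_{i-1}$ for $1\leq i\leq n-1$. So all the irreducible summands of $u^{\otimes n}$ have dimension $p^{n+1}$ if $n$ is odd, and $p^n$ if $n$ is even. Thus $D_u=p$.
\smallskip

{\it The isotropic case.} For $1\leq i\leq n-1$, let $U_i(a)$ act as $X(a)\otimes Z(a)$ on the spaces of $\pi_{i-1}$ and $\pi_i$, and trivially on the other factors. By the symmetry of $\chi$, $U_i(a)\in(u^{\otimes n},u^{\otimes n})$. If $\ell$ is an isotropic line, the $U_i(a)$ with $a\in\ell$ all commute. The projections $e_n$ onto their common fixed vectors form a subproduct system.

A product $\prod_iU_i(a_i)$ has trace zero unless all the $a_i$ vanish. Hence $e_n$ has rank $p^{2n}/p^{n-1}=p^{n+1}$, and so it is minimal for odd $n$. Theorem 3.1 gives $C_u\geq p$, and therefore $C_u=p$.
\smallskip

{\it The anisotropic case.} The functions $\epsilon_a(x,c)=\zeta^{\chi(a,x_0)}$, $a\in V$, are group-like unitaries of ${\cal Q}$. The commutation relations give
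$$u(Z(a)\otimes1)u^*=Z(a)\otimes\epsilon_a,\qquad u^*(X(a)\otimes1)u=X(a)\otimes\epsilon_a.\eqno(5.2)$$
Consider any ergodic action $({\cal C},\alpha)$. Let $V_0$ be the set of those $a$ for which $\alpha(z)=z\otimes\epsilon_a$ has a nonzero solution. By ergodicity the solutions are the multiples of a unitary $z_a$. Hence $V_0$ is a subgroup, and $z_az_{a'}=\zeta^{\psi(a,a')}z_{a'}z_a$ for an alternating bilinear form $\psi$ on $V_0$.

By $(5.2)$, the formulas
$$P_aT=Z(a)Tz_a^*,\qquad Q_aT=X(a)z_aT,\qquad a\in V_0,$$
define unitaries of $L_u$. They preserve the form $(2.2)$, because $\rho_u=1$, and so they commute with $M_u$. They satisfy
$$P_aP_{a'}=\zeta^{-\psi(a,a')}P_{a'}P_a,\qquad Q_aQ_{a'}=\zeta^{\psi(a,a')}Q_{a'}Q_a,$$
$$Q_aP_{a'}=\zeta^{\chi(a,a')}P_{a'}Q_a.$$

Let $E\neq0$ be an eigenspace of $M_u$, with eigenvalue $\lambda$. Suppose that $P_aQ_{a'}$ commutes on $E$ with all the operators $P$ and $Q$. Then $\psi(a,\cdot)=\chi(a',\cdot)$ and $\psi(a',\cdot)=\chi(a,\cdot)$ on $V_0$. Hence $\psi(a\pm a',\cdot)=\pm\chi(a\pm a',\cdot)$. Evaluating at $a\pm a'$ and using anisotropy, we get $a=a'=0$. So the $|V_0|^2$ operators $P_aQ_{a'}$ on $E$ transform by distinct characters under conjugation by the $P$ and $Q$. They are therefore linearly independent, and $\dim E\geq|V_0|$.

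For $T,T'\in L_u$, $(5.2)$ shows that $z=T'^*Z(a)T$ satisfies $\alpha(z)=z\otimes\epsilon_a$. So $z=0$ unless $a\in V_0$. Let $(T_k)$ be an orthonormal basis of $E$, and let $a$ run over a set of representatives of $V/V_0$. Then the isometries $Z(a)T_k$ have pairwise orthogonal ranges, so that
$$\sum_{a,k}Z(a)T_kT_k^*Z(a)^*\leq1.$$
Applying the trace and $(2.2)$, we obtain
$$p^2\lambda\leq[V:V_0]\,\lambda\dim E\leq p^2.$$
Thus $\lambda\leq1$ for every ergodic action, and $C_u=1$.

\begin{thebibliography}{99}

\bibitem{Banica} T. Banica, Le groupe quantique compact libre $U(n)$, Comm. Math. Phys. 190 (1997), 143--172.

\bibitem{BKN} L. Bartholdi, V. Kaimanovich, V. Nekrashevych, On amenability of automata groups, Duke Math. J. 154 (2010), 575--598.

\bibitem{Bertrand} A. Bertrand, Specification, synchronisation, average length, in: Coding theory and applications, Lecture Notes in Comput. Sci. 311, Springer, 1988, 86--95.

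\bibitem{BGN} S. Bhattacharjee, O. Giselsson, S. Neshveyev, Cartan subproduct systems, arXiv:2512.17690.

\bibitem{BDV} J. Bichon, A. De Rijdt, S. Vaes, Ergodic coactions with large multiplicity and monoidal equivalence of quantum groups, Comm. Math. Phys. 262 (2006), 703--728.

\bibitem{Boca} F. Boca, Ergodic actions of compact matrix pseudogroups on $C^*$--algebras, Ast\'erisque 232 (1995), 93--109.

\bibitem{GS} N. Gupta, S. Sidki, On the Burnside problem for periodic groups, Math. Z. 182 (1983), 385--388.

\bibitem{HN} E. Habbestad, S. Neshveyev, Subproduct systems with quantum group symmetry, arXiv:2111.10911.

\bibitem{HLS} R. H\o egh-Krohn, M. Landstad, E. St\o rmer, Compact ergodic groups of automorphisms, Ann. of Math. 114 (1981), 75--86.

\bibitem{KW} A. Kepert, G. Willis, Scale functions and tree ends, J. Aust. Math. Soc. 70 (2001), 273--292.

\bibitem{KNW} Y. Konishi, M. Nagisa, Y. Watatani, Some remarks on actions of compact matrix quantum groups on $C^*$--algebras, Pacific J. Math. 153 (1992), 119--127.

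\bibitem{K} J. Krajczok, Symmetry of eigenvalues of operators associated with representations of compact quantum groups, arXiv:1803.05658.

\bibitem{LR} R. Longo, J. E. Roberts, A theory of dimension, $K$--Theory 11 (1997), 103--159.

\bibitem{P} C. Pinzari, Growth rates of dimensional invariants of compact quantum groups and a theorem of H\o egh-Krohn, Landstad and St\o rmer, Proc. Amer. Math. Soc. 141 (2013), 895--907; arXiv:1101.4534.

\bibitem{PR} C. Pinzari, J. E. Roberts, A duality theorem for ergodic actions of compact quantum groups on $C^*$--algebras, Comm. Math. Phys. 277 (2008), 385--421.

\bibitem{SS} O. Shalit, B. Solel, Subproduct systems, Doc. Math. 14 (2009), 801--868.

\bibitem{Tambara} D. Tambara, Representations of tensor categories with fusion rules of self-duality for abelian groups, Israel J. Math. 118 (2000), 29--60.

\bibitem{VV} S. Vaes, R. Vergnioux, The boundary of universal discrete quantum groups, exactness, and factoriality, Duke Math. J. 140 (2007), 35--84.

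\bibitem{HWang} H. Wang, On representations of semidirect products of a compact quantum group with a finite group, arXiv:1909.02359.

\bibitem{WangFree} S. Wang, Free products of compact quantum groups, Comm. Math. Phys. 167 (1995), 671--692.

\bibitem{WangCross} S. Wang, Tensor products and crossed products of compact quantum groups, Proc. London Math. Soc. 71 (1995), 695--720.

\bibitem{WangErg} S. Wang, Ergodic actions of universal quantum groups on operator algebras, Comm. Math. Phys. 203 (1999), 481--498.

\end{thebibliography}

\end{document}
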